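\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand\frg{\mathfrak{g}}
\newcommand\frf{\mathfrak{f}}
\newcommand\fre{\mathfrak{e}}
\newcommand\frp{\mathfrak{p}}
\newcommand\frm{\mathfrak{m}}
\newcommand\frX{\mathfrak{X}}
\newcommand\cH{\mathcal{H}}
\newcommand\cV{\mathcal{V}}
\newcommand\cM{\mathcal{M}}
\newcommand\cL{\mathcal{L}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\vac{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of strange duality for $G_2$ and $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhopadhyay showed that the $E_8$ theta divisor puts the level one Verlinde spaces of $G_2$ and $F_4$ in duality on every smooth curve, and that the same holds for conformal blocks with marked points. We give a shorter proof of both statements. On a single curve we write the pairing in diagonal form, with as many terms as the Verlinde formula allows. This replaces the two inductions of the original proof and its computations with roots of $E_8$.
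\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth connected projective curve of genus $g$ over $\CC$. For a simple, simply-connected group $G$, write $\cM_G(X)$ for the stack of $G$-bundles on $X$ and $\cL_G$ for the positive generator of its Picard group \cite{KNR, LS, S}. The level one Verlinde space $H^0(\cM_G(X),\cL_G)$ is a line when $G=E_8$. The subgroup $G_2\times F_4$ of $E_8$ gives a morphism $\cM_{G_2}(X)\times\cM_{F_4}(X)\to\cM_{E_8}(X)$, under which $\cL_{E_8}$ pulls back to $\cL_{G_2}\boxtimes\cL_{F_4}$. A generator of the line therefore defines a map
\begin{equation}\label{SD}
H^0(\cM_{G_2}(X),\cL_{G_2})^{\vee}\longrightarrow H^0(\cM_{F_4}(X),\cL_{F_4}).
\end{equation}

\begin{theorem}[Mukhopadhyay \cite{Muk2}]\label{main1}
The map \eqref{SD} is an isomorphism for every $X$.
\end{theorem}

Dualities of this kind are due to Belkale \cite{Bel1, Bel2} and Marian--Oprea \cite{MO} for vector bundles. Pauly \cite{Pau} later derived that case from the genus zero theorem of Nakanishi--Tsuchiya \cite{NT} by sewing. Boysal and Pauly \cite{BP} treated pairs of maximal rank in $E_8$ with Heisenberg groups, which are not available for $G_2\times F_4$.

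Theorem \ref{main1} has a parabolic version. Let $\frX$ consist of $X$ and $n$ distinct marked points with formal coordinates. Attach to each point the weight $\omega_1$ of the $7$-dimensional representation of $\frg_2$ and the weight $\omega_4$ of the $26$-dimensional representation of $\frf_4$. The level one conformal block of $\fre_8$ then pairs the two spaces of covacua (see Section \ref{conformal}).

\begin{theorem}[Mukhopadhyay \cite{Muk2}]\label{main2}
For all $g$, $n$ and $\frX$, the resulting rank-level duality map
$$\cV_{\vec\omega_1}(\frX,\frg_2,1)\longrightarrow\cV^{\dagger}_{\vec\omega_4}(\frX,\frf_4,1)$$
is an isomorphism.
\end{theorem}

The proof in \cite{Muk2}, the only one we know of, has three parts. First, flatness shows that the rank of the map does not depend on the curve. Next, the compatibility of conformal embeddings with factorization at a node \cite{BP, Muk1} drives two inductions, one on the genus and one on the number of points. This needs care, because the map degenerates on nodal curves. Last, three cases on $\PP^1$ are computed with suitably chosen root vectors of $\fre_8$.

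We keep the first part and replace the other two by one formula. A trivalent graph determines a smooth curve over $\CC((q))$, and on that curve the pairing is
\begin{equation}\label{intro}
\sum_S q^{|S|}\,\alpha_S\otimes\beta_S .
\end{equation}
For $n=0$ the sum is over the sets $S$ of edges that meet no vertex exactly once. For instance, two vertices joined by three edges give five terms in genus two. Casimir operators show that the linear forms $\alpha_S$ are independent, and so are the $\beta_S$. The rank is thus the number of terms, which is the Verlinde number. No term vanishes, because $(\fre_8,\frg_2\oplus\frf_4)$ is not a symmetric pair. We never form conformal blocks on a singular curve, and factorization enters only through the dimension formula.

\begin{remark}
The tools are not new; the gain is in how few of them are needed. Sewing is due to Tsuchiya--Ueno--Yamada \cite{TUY}, and our Casimir argument is close to their separation of representations at a node. Bases indexed by labelled graphs are familiar from \cite{MS}. The splitting \eqref{split} is due to Boysal--Pauly, and flatness to Nakanishi--Tsuchiya and Belkale; we include both proofs. Bounding the rank from below by the Verlinde number is the strategy of \cite{Bel1, MO}. That $\frg_2\oplus\frf_4$ has smaller rank than $\fre_8$ is also used in \cite{Muk2}, to find the root vectors.
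\end{remark}

Sections \ref{basic} and \ref{conformal} contain the background. Section \ref{reduction} reduces both theorems to one curve, and Section \ref{onecurve} treats that curve.

\section{Notation and background}\label{basic}
Throughout, $\frg$ is one of $\frg_2$, $\frf_4$, $\fre_8$, and the level is one. The invariant form $(\,,)$ on $\frg$ gives long roots square length $2$.

\subsection{Affine Lie algebras}
For $x\in\frg$ put $x(i)=x\otimes\xi^i$, so that at level one
$$[x(i),y(j)]=[x,y](i+j)+i\,\delta_{i+j,0}\,(x,y).$$
A level one weight $\lambda$ gives an irreducible integrable module $\cH=\cH_\lambda(\frg)=\bigoplus_{d\ge0}\cH(d)$. Here $\cH(0)$ is the finite dimensional module $V_\lambda$, and $x(i)$ lowers the degree by $i$. We write $\vac$ for the vacuum vector of $\cH_0(\frg)$. The Sugawara operators $L_k$ act on $\cH$ and satisfy $[L_k,x(j)]=-j\,x(j+k)$.

All the $V_\lambda$ are self-dual. So $\cH$ has a nondegenerate bilinear form, unique up to a scalar, with $(x(i)u\,|\,v)=-(u\,|\,x(-i)v)$. Different degrees are orthogonal. Let $\gamma_d\in\cH(d)\otimes\cH(d)\simeq\operatorname{End}\cH(d)$ be the identity, with $\gamma_d=0$ for $d<0$, and put
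$$\gamma(\cH)=\sum_{d\geq 0}q^d\gamma_d .$$
Invariance of the form says that $(x(k)\otimes1)\gamma_{d+k}+(1\otimes x(-k))\gamma_d=0$. Taking $k=i-j$, we obtain
\begin{equation}\label{neck}
\big(q^j\,x(i-j)\otimes1+q^i\,1\otimes x(j-i)\big)\gamma(\cH)=0\qquad(i,j\ge0).
\end{equation}

\subsection{Conformal blocks}
Let $\frX$ be a smooth connected projective curve with $m\ge1$ marked points and formal coordinates, and let $\cH_{\vec\lambda}=\cH_{\lambda_1}\otimes\dots\otimes\cH_{\lambda_m}$. If $f$ is a function regular away from the marked points, then $x\otimes f$ acts on each factor through the Laurent expansion of $f$. Call the sum of these actions $x[f]$. The space of covacua $\cV_{\vec\lambda}(\frX,\frg,1)$, which we also write $\cV(\frX,\cH_{\vec\lambda})$, is the quotient of $\cH_{\vec\lambda}$ by the images of all the $x[f]$. A conformal block is an element of its dual $\cV^\dagger$, that is, a linear form on $\cH_{\vec\lambda}$ with the \emph{gauge symmetry} $\Psi(x[f]u)=0$. These definitions make sense over any field containing $\CC$, and in families.

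\subsection{Properties of conformal blocks}
We use the following standard facts \cite{TUY, B, Lo}. They concern one Lie algebra at a time, and smooth curves only.

\subsubsection{Propagation of vacua}\label{vacua}
If a new marked point is given the weight $0$, then $u\mapsto u\otimes\vac$ induces an isomorphism on covacua.

\subsubsection{Families}\label{families}
Covacua form vector bundles that commute with base change. A change of coordinate identifies covacua through an operator $c_0^{\deg}\exp(\sum_{k>0}c_kL_k)$ on the corresponding factor.

Let $D$ be a vector field on the smooth affine base of a family. Lift it to a vector field $\widetilde D$ on the complement of the marked sections, and expand $\widetilde D=D+\sum_kb_{i,k}\xi_i^{k+1}\partial_{\xi_i}$ along the $i$-th section. The operator
$$\nabla_D=D-\sum_{i,k}b_{i,k}L_k^{(i)}$$
satisfies $[\nabla_D,x[f]]=x[\widetilde Df]$, so it acts on the bundle of covacua. The functions $b_{i,k}$ do not depend on $\frg$.

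\subsubsection{The Verlinde formula}\label{verlinde}
Let $\Gamma$ be a connected trivalent graph with first Betti number $g$ and $m$ legs, labelled $\lambda_1,\dots,\lambda_m$. Loops and multiple edges are allowed, and legs are not counted as edges. If $\frX$ has genus $g$, then
$$\dim\cV_{\vec\lambda}(\frX,\frg,1)=\sum_\mu\prod_v\dim\cV_{\mu(v)}(\PP^1,\frg,1).$$
Here $\mu$ runs over the labellings of the edges by level one weights, and $\mu(v)$ is the triple of labels at the vertex $v$. For $\fre_8$ the only weight is $0$, and the dimension is always one.

\subsubsection{Genus zero}\label{genuszero}
On $\PP^1$, every polar part at a marked point comes from a function with no other pole. Gauge symmetry therefore lets us lower the degree, and a block is determined by its restriction to $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_m}$. Constant functions show that this restriction is $\frg$-invariant.

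\section{The conformal embedding}\label{conformal}

\subsection{Branching rules}
The level one modules of the three algebras are
\begin{gather*}
A_0=\cH_0(\frg_2),\quad A_1=\cH_{\omega_1}(\frg_2),\qquad B_0=\cH_0(\frf_4),\quad B_1=\cH_{\omega_4}(\frf_4),\\
E=\cH_0(\fre_8).
\end{gather*}
The subalgebra $\frp=\frg_2\oplus\frf_4$ of $\fre_8$ has Dynkin multi-index $(1,1)$. It is conformal, as the central charges satisfy $\frac{14}5+\frac{26}5=8$. By \cite{KW} and \cite{KS} respectively,
\begin{gather}
L_k^{\fre_8}=L_k^{\frg_2}+L_k^{\frf_4}\quad\text{on }E,\label{sugawara}\\
E=(A_0\otimes B_0)\oplus(A_1\otimes B_1).\label{branch}
\end{gather}
Let $\frm$ be the orthogonal complement of $\frp$ in $\fre_8$. For $x\in\fre_8$ put $\bar x=x(-1)\vac\in E(1)$.

\begin{proposition}[cf.\ {\cite[Section 3.4]{BP}}]\label{branching}
We have $A_1(0)\otimes B_1(0)=\overline{\frm}$. With suitable normalizations of the bilinear forms,
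\begin{equation}\label{split}
\gamma(E)=\gamma(A_0)\otimes\gamma(B_0)+q\,\gamma(A_1)\otimes\gamma(B_1).
\end{equation}
\end{proposition}
\begin{proof}
In degree $d$, the operator $L_0$ acts on $E$, $A_s$, $B_s$ by $d$, $d+\frac{2s}5$, $d+\frac{3s}5$. So $A_s(i)\otimes B_s(j)\subset E(i+j+s)$. The summands in \eqref{branch} are irreducible, self-dual and not isomorphic. By Schur's lemma they are orthogonal, and the form on each is a nonzero multiple of the product form. This gives \eqref{split}. The first summand meets $E(1)=\overline{\fre}_8$ in $\overline{\frp}$, so the second meets it in $\overline{\frm}$.
\end{proof}

\subsection{The rank-level duality map}\label{map}
Give the marked points of $\frX$ labels $\epsilon=(\epsilon_1,\dots,\epsilon_m)\in\{0,1\}^m$, and put $A_\epsilon=\bigotimes_iA_{\epsilon_i}$ and $B_\epsilon=\bigotimes_iB_{\epsilon_i}$. The inclusion $A_\epsilon\otimes B_\epsilon\subset E^{\otimes m}$ induces a pairing with values in a line:
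\begin{equation}\label{pairing}
\cV(\frX,A_\epsilon)\otimes\cV(\frX,B_\epsilon)\longrightarrow\cV(\frX,E^{\otimes m}).
\end{equation}
Theorem \ref{main2} says that it is perfect when $\epsilon=(1,\dots,1)$. By \ref{vacua}, adding or removing points labelled $0$ does not change the pairing.

The case $n=0$ means $\epsilon=(0)$, and this is Theorem \ref{main1}. Indeed, Verlinde spaces are the spaces of blocks with one point of weight $0$ \cite{Fal, KNR, LS}, and under this identification pulling back sections is restricting blocks \cite[Proposition 5.2]{Bel2}.

\section{The proof of Theorem \ref{main2}: Reduction to one curve}\label{reduction}

\begin{proposition}[cf.\ \cite{NT}, {\cite[Proposition 5.8]{Bel2}}]\label{flat}
Fix $g$ and $\epsilon$ with $2g-2+m>0$. If \eqref{pairing} is perfect for one $\frX$ of genus $g$ over some field $K\supset\CC$, then it is perfect for every $\frX$ of genus $g$ over $\CC$.
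\end{proposition}
\begin{proof}
By \ref{families} and \eqref{sugawara}, whether the pairing is perfect does not depend on the coordinates. The given pointed curve is defined over a finitely generated $\CC$-subalgebra of $K$, and being perfect is an open condition. So the pairing is perfect for some complex curve.

In a family over a smooth base, \eqref{sugawara} gives $\nabla_D(a\otimes b)=\nabla_Da\otimes b+a\otimes\nabla_Db$. In local frames the matrix $M$ of the pairing thus satisfies $DM=UM+MU'$ with regular matrices $U$ and $U'$. Hence $D(\det M)$ is a multiple of $\det M$ for every $D$, and $\det M$ vanishes to infinite order wherever it vanishes. The locus where the pairing is not perfect is therefore open and closed in the moduli stack of smooth $m$-pointed curves of genus $g$. That stack is connected, so the locus is empty.
\end{proof}

It remains to find, for each $g$ and $n$, one curve on which the pairing is perfect. It should have $n$ points labelled $1$, and may have any number labelled $0$.

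\section{Proof of the main theorem for one curve}\label{onecurve}

\subsection{The projective line}
Mark $\PP^1$ at three distinct finite points $t_1,t_2,t_3$ and at $\infty$, with coordinates $t-t_i$ and $1/t$. Let $\psi$ be the $\fre_8$-block with $\psi(\vac^{\otimes4})=1$.

\begin{proposition}\label{sphere}
Let $\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3,0)$ and $k=\epsilon_1+\epsilon_2+\epsilon_3$. If $k=1$, the spaces of blocks on $A_\epsilon$ and on $B_\epsilon$ are zero. Otherwise they are lines, and the restriction of $\psi$ to $A_\epsilon\otimes B_\epsilon$ is the tensor product of two generators.
\end{proposition}
\begin{proof}
We have $7\otimes7=1+7+14+27$ for $\frg_2$ and $26\otimes26=1+26+52+273+324$ for $\frf_4$. By \ref{genuszero}, both spaces have dimension at most $1,0,1,1$ for $k=0,1,2,3$. The restriction of $\psi$ lies in their tensor product, so we need only show that it is nonzero for $k=2,3$.

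Keep $\vac$ at $\infty$ and put $t_{ij}=t_i-t_j$. Gauge symmetry for $x\otimes(t-t_i)^{-1}$ gives in turn the usual correlators
$$\psi(\bar x,\vac,\vac)=0,\qquad
\psi(\bar x,\bar y,\vac)=\frac{(x,y)}{t_{12}^2},\qquad
\psi(\bar x,\bar y,\bar z)=\frac{([x,y],z)}{t_{12}t_{13}t_{23}},$$
and likewise with the points permuted. By Proposition \ref{branching}, it suffices that the last two are nonzero on $\frm$. The form $(x,y)$ is nondegenerate there. If $([x,y],z)$ vanished on $\frm$, then $[\frm,\frm]\subset\frp$, and the map equal to $1$ on $\frp$ and $-1$ on $\frm$ would be an automorphism of $\fre_8$. Every involution of $\fre_8$ is inner, so it fixes a Cartan subalgebra pointwise. But $\frp$ has rank $6$.
\end{proof}

\subsection{The curve}
Choose a connected trivalent graph $\Gamma$ with first Betti number $g$ and at least $n$ legs. Label $n$ legs by $1$ and the others by $0$. A set $S$ of edges extends this labelling: put $s_e=1$ if $e\in S$ and $s_e=0$ otherwise. Call $S$ \emph{admissible} if at no vertex exactly one of the three half-edges has label $1$. Let $N$ be the number of admissible sets.

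Let $\widetilde X$ be the disjoint union of copies of $\PP^1$, one for each vertex, with $t_1,t_2,t_3$ corresponding to the half-edges at that vertex. Its \emph{marked points} are the legs and the points $\infty$, the latter labelled $0$. From now on $m$ is their number and $\epsilon$ is their labelling. An edge $e$ gives two \emph{glued points} $p_e$, $p_e'$, whose coordinates we call $\xi$, $\eta$.

Identify $p_e$ with $p'_e$ for every $e$, and take the standard smoothing of this curve over $\CC[[q]]$ (see \cite[Section 6]{TUY} or \cite{Lo}; the construction is local at each node). This is a flat projective family, formally constant away from the nodes and given by $\xi\eta=q$ at each node. Thus a function on the family, regular away from the marked sections, has an expansion $f=\sum_kq^kf_k$, with $f_k$ regular on $\widetilde X$ away from the marked and glued points. At the node $e$ it is a power series $\sum_{i,j\ge0}c_{ij}\xi^i\eta^j$, so its expansions at $p_e$ and $p'_e$ are
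\begin{equation}\label{expand}
\sum c_{ij}\,q^j\xi^{i-j}\qquad\text{and}\qquad\sum c_{ij}\,q^i\eta^{j-i}.
\end{equation}

Let $\frX$ be the generic fiber, a smooth pointed curve of genus $g$ over $K=\CC((q))$. By \ref{vacua}, \ref{verlinde} and Proposition \ref{sphere},
\begin{equation}\label{dimension}
\dim_K\cV(\frX,A_\epsilon)=\dim_K\cV(\frX,B_\epsilon)=N.
\end{equation}

\subsection{The diagonal form}
Let $\widetilde\psi$ be the product of the blocks $\psi$ of the components of $\widetilde X$. For $u\in E^{\otimes m}$ put
$$\Psi(u)=\widetilde\psi\Big(u\otimes\bigotimes_e\gamma(E)\Big)\in\CC[[q]],$$
where the copy of $\gamma(E)$ indexed by $e$ is placed at $p_e,p'_e$. Extend $\Psi$ linearly over $K$.

Then $\Psi$ is a block on $\frX$. Indeed, apply the gauge symmetry of $\widetilde\psi$ to each $f_k$. This turns $-\Psi(x[f]u)$ into a sum over the edges, in which $x\otimes f$ acts on one copy of $\gamma(E)$ through \eqref{expand}. Each term is zero by \eqref{neck}. Since $\Psi(\vac^{\otimes m})\equiv1\bmod q$, the block $\Psi$ is nonzero, and its restriction to $A_\epsilon\otimes B_\epsilon$ is the pairing \eqref{pairing}.

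Now substitute \eqref{split} on every edge. We get one term for each set $S$ of edges. By Proposition \ref{sphere}, the term vanishes unless $S$ is admissible. For admissible $S$, the relevant restriction of $\widetilde\psi$ is $\widetilde\alpha_S\otimes\widetilde\beta_S$, where $\widetilde\alpha_S$ and $\widetilde\beta_S$ are products over the vertices of nonzero blocks for $\frg_2$ and $\frf_4$. Put
$$\alpha_S(a)=\widetilde\alpha_S\Big(a\otimes\bigotimes_e\gamma(A_{s_e})\Big),\qquad
\beta_S(b)=\widetilde\beta_S\Big(b\otimes\bigotimes_e\gamma(B_{s_e})\Big).$$
We obtain \eqref{intro}: for $a\in A_\epsilon$ and $b\in B_\epsilon$,
\begin{equation}\label{diagonal}
\Psi(a\otimes b)=\sum_{S\ \mathrm{admissible}}q^{|S|}\,\alpha_S(a)\,\beta_S(b).
\end{equation}

\begin{proposition}\label{independent}
The $N$ forms $\alpha_S$ are linearly independent over $K$, and so are the $N$ forms $\beta_S$.
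\end{proposition}
\begin{proof}
The two cases are alike, so we treat the first. It is enough to show that the constant terms $\alpha^0_S$ are independent over $\CC$. Put $U_e=A_{s_e}(0)$. Then $\alpha_S^0(a)=\widetilde\alpha_S(a\otimes\mathrm{id})$, where $\mathrm{id}$ is the identity of
$$W=\bigotimes_e(U_e\otimes U_e)\simeq\bigotimes_e\operatorname{End}U_e .$$
For each edge $e$ choose a function $f_e$ on $\widetilde X$, polynomial on every component, equal to $1$ at $p_e$ and to $0$ at all other glued points. For $x\in\frg_2$ and $w\in W$, gauge symmetry gives
\begin{equation}\label{move}
\widetilde\alpha_S\big(x[f_e]a\otimes w\big)=-\widetilde\alpha_S\big(a\otimes x^{(e)}w\big),
\end{equation}
where $x^{(e)}$ is left multiplication by $x$ on $\operatorname{End}U_e$.

The $U_e$ are irreducible, so $\mathrm{id}$ generates $W$ under the $x^{(e)}$ by Burnside's theorem. If $\alpha_S^0$ were zero, \eqref{move} would force $\widetilde\alpha_S$ to vanish on $A_\epsilon\otimes W$, and hence everywhere by \ref{genuszero}. So $\alpha_S^0\ne0$.

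Let $(x_i)$ be an orthonormal basis of $\frg_2$. The operator $C_e=\sum_ix_i[f_e]^2$ on $A_\epsilon$ does not depend on $S$. Applying \eqref{move} twice gives
$$\alpha_S^0\circ C_e=\kappa\,s_e\,\alpha_S^0,$$
where $\kappa\ne0$ is the Casimir eigenvalue of $V_{\omega_1}$. So the $\alpha^0_S$ are nonzero common eigenvectors of the $C_e$, and the eigenvalues determine $S$. Hence they are independent.
\end{proof}

\subsection{Conclusion}
By \eqref{diagonal} and Proposition \ref{independent}, the pairing on $\frX$ has rank $N$. By \eqref{dimension} it is perfect. Proposition \ref{flat} extends this to every complex curve of genus $g$ with labels $\epsilon$. Removing points labelled $0$ as in Section \ref{map} gives Theorem \ref{main2}, and for $n=0$ it gives Theorem \ref{main1}.\qed

\end{document}
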